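\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\tn}{\tilde\nu}
\newcommand{\tm}{\tilde\mu}
\newcommand{\So}{\mathring S}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Uniform stability of the Wulff shape]{Stability of the Wulff shape, uniformly in the anisotropy}
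\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed connected hypersurface $M\subset\R^{n+1}$ and $p\ge n$, we show that the $L^p$-norm of the traceless anisotropic shape operator controls linearly both the oscillation of the full shape operator and the Hausdorff distance of $M$ to a Wulff shape. No convexity, smallness or curvature bound is assumed. Once the Wulff shape is centred, the constants depend only on $n$ and, linearly, on $p$. In particular they do not depend on the ellipticity of the integrand. The range of $p$ and the growth in $p$ are optimal. We deduce stability results for crystals, for the Wulff shape in $W^{2,p}$, and for the anisotropic Willmore inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed connected hypersurface $M\subset\R^{n+1}$, $n\ge2$, which consists of umbilical points is a round sphere. De Lellis and M\"uller \cite{DM} turned this rigidity theorem into an inequality: for $n=2$ the Weingarten map $\tilde h$ and its traceless part satisfy
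\begin{equation}\label{DLM}
\inf_{\lambda\in\R}\|\tilde h-\lambda\id\|_{L^2(M)}\le C\,\|\tilde h-\tfrac12(\tr\tilde h)\id\|_{L^2(M)}
\end{equation}
with a universal constant and without further hypotheses on $M$. Estimates of this kind lead to stability results for many other rigidity theorems. We refer to \cite{Perez,Scheuer} for the isotropic theory; our subject is the anisotropic one.

Let $W$ be a smooth, uniformly convex body with support function $F$. The boundaries of its homothetic copies are the only closed connected hypersurfaces whose anisotropic shape operator $S$ has vanishing traceless part $\So$, see \cite{Palmer,HeLi}. De Rosa and Gioffr\`e proved $L^p$-stability of this characterisation in two situations: for convex $M$ and $1<p<\infty$ in \cite{DG19}, and for general $M$ and $p>n$, under an a priori bound on $\|S\|_{L^p}$, in \cite{DG21}. From the second result Scheuer and Zhang \cite{SZ} derived stability of the anisotropic Heintze--Karcher inequality, Alexandrov theorem and Serrin problem. Sharp rates in the first two problems, for uniformly $C^{1,1}$ domains, are due to Gon\c{c}alves da Silva and Poggesi \cite{GP}.

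This theory has two limitations. First, the non-convex estimate presupposes a curvature bound and misses the scale-invariant exponent $p=n$, so it contains no analogue of \eqref{DLM} even for surfaces. Second, its constants depend on the ellipticity and regularity of $F$, because the proofs use elliptic estimates in graph charts. They give no information when $W$ degenerates to a crystal, a limit which has been studied for Alexandrov's theorem in \cite{DMMN,Santilli}. The purpose of this paper is to remove both limitations.

We first fix some notation, with details in Section \ref{sec:prelim}. An \emph{integrand} is a convex, positively $1$-homogeneous function $F$ on $\R^{n+1}$ which is positive and $C^2$ away from the origin. We do not require ellipticity. Let $W$ be the convex body with support function $F$ and let $F^0$ be its gauge. For a bounded domain $\Om$ with $C^2$-boundary $M$, outer unit normal $\tn$ and area element $d\tm$, put
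\[
\nu=DF(\tn),\qquad S=d\nu,\qquad \So=S-\tfrac1n(\tr S)\id,\qquad d\mu=F(\tn)\,d\tm .
\]
All $L^p$-norms are taken with respect to $\mu$. The circumradius of $\Om$ and the scale-invariant deficit are
\[
R=\min\{\rho:\Om\subset y+\rho W\text{ for some }y\},\qquad
\de=\Big(\frac1{|W|}\int_M|\So|^n\,d\mu\Big)^{\frac1n}.
\]
The only information on $F$ which enters our constants is a number $a\ge1$ with
\begin{equation}\label{asym}
F(-z)\le aF(z)\qquad\text{for all }z\in\R^{n+1}.
\end{equation}
For every norm we may take $a=1$. If the barycentre of $W$ is the origin, we may take $a=n+1$, see \cite{Schneider}. The latter can always be arranged by translating $W$, which changes neither $S$, nor $R$, nor $\mu(M)$.

\begin{thm}\label{thm:curv}
Let $n\ge2$ and let $F$ be an integrand satisfying \eqref{asym}. Let $\Om\subset\R^{n+1}$ be a bounded domain with connected $C^2$-boundary $M$. Then
\[
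\|S-R^{-1}\id\|_{p,M}\le Cp\,\|\So\|_{p,M}\qquad\text{for all }n\le p<\infty,
\]
where $C$ depends only on $n$ and $a$.
\end{thm}

The position of $M$ and its anisotropic Gauss map are controlled with the same uniformity.

\begin{thm}\label{thm:dist}
Under the assumptions of Theorem \ref{thm:curv} there are $C=C(n,a)$ and $z\in\R^{n+1}$ with $\Om\subset z+RW$ such that the following hold.
\begin{enumerate}[(i)]
\item If $C\de<1$, then $z+(1-C\de)RW\subset\overline\Om$.
\item For every $\sigma>0$,
\[
\mu\big(\{x\in M:F^0(x-z-R\nu(x))>\sigma R\}\big)\le C\,(\de/\sigma)^n\,|W|R^n .
\]
\end{enumerate}
\end{thm}

Both theorems are invariant under linear maps applied simultaneously to $M$ and $W$. In \cite{DG21} the range $p\le n$ is described as the one in which bubbling may occur; we see that it does not occur at $p=n$. For convex $M$ and $p=2$, an estimate which is uniform in $F$ follows from Minkowski's quadratic inequality. For non-convex $M$ we know of no earlier estimate of this kind. Expanding the exponential series, we also obtain a statement for $p=\infty$: if $|\So|\le\eta$ on $M$, then the $\mu$-average of $\exp(c|S-R^{-1}\id|/\eta)$ is at most $2$, with $c=c(n,a)>0$.

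In Section \ref{sec:opt} we show that Theorem \ref{thm:curv} fails for every $p<n$ and that the factor $p$ is of optimal order. We also show that for $p<n$ no linear Hausdorff estimate holds uniformly in $F$, even for convex $M$. For a fixed elliptic $F$ such an estimate does hold for convex $M$ and all $p>n/2$, by \cite{DG19} and the Sobolev embedding.

Our first application is a quantitative umbilicity theorem for arbitrary Wulff shapes, including polytopes. As in \cite{DMMN,Santilli}, it is formulated through approximation of the integrand.

\begin{thm}\label{thm:crystal}
Let $n\ge2$ and let $W\subset\R^{n+1}$ be any convex body whose support function $F$ is positive away from the origin and satisfies \eqref{asym}. Let $F_j$ be integrands converging pointwise to $F$. Let $\Om_j$ be bounded domains with connected $C^2$-boundaries, converging in $L^1$ to a set $E$ with $0<|E|<\infty$. Denote by $\de_j$ the deficit of $\Om_j$ with respect to $F_j$, and put $\de_\infty=\liminf\de_j$. There is $C=C(n,a)$ such that $C\de_\infty<1$ implies, up to null sets,
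\[
z+(1-C\de_\infty)RW\subset E\subset z+RW
\]
for some $z\in\R^{n+1}$ and $R>0$. In particular, $E$ is homothetic to $W$ if $\de_\infty=0$.
\end{thm}

The second application removes the curvature bound from the main theorem of \cite{DG21}.

\begin{thm}\label{thm:sobolev}
Let $n\ge2$, $p>n$ and let $F$ be an elliptic integrand. There are $\de_0,C>0$, depending only on $n,p,F$, with the following property. If $M\subset\R^{n+1}$ is a smooth, closed, connected, embedded hypersurface with $\tm(M)=\tm(\partial W)$ and $\|\So\|_{p,M}\le\de_0$, then there are a parametrisation $\psi\colon\partial W\to M$ and a vector $v$ with
\[
\|\psi-\id-v\|_{W^{2,p}(\partial W)}\le C\|\So\|_{p,M}.
\]
\end{thm}

The last one concerns the anisotropic Willmore inequality. Here $H=\tr S$.

\begin{thm}\label{thm:willmore}
In the setting of Theorem \ref{thm:curv}, suppose that $M$ is convex, or that $n=2$ and $M$ is a topological sphere. Then the conclusions of Theorem \ref{thm:dist} hold with $\de$ replaced by
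\[
\Big(\frac1{(n+1)|W|}\int_M\Big|\frac Hn\Big|^n d\mu-1\Big)^{\frac1n}.
\]
The exponent $1/n$ is optimal among estimates whose constant depends only on $n$ and $a$.
\end{thm}

The proofs of Theorems \ref{thm:curv} and \ref{thm:dist} use no differential equation. We move a Wulff sphere of radius $1/t$ along a line and count its tangencies with $M$. Morse theory shows that, with a few identifiable exceptions, extremal tangencies are at most as numerous as saddles. At a saddle $t$ lies between two principal curvatures, so after integration over all parallel lines the saddles are controlled by $|\So|^n$. This gives one inequality for each $t$, and integration in $t$ gives the $L^p$-estimates.

Several ingredients have classical sources. Combining Morse inequalities with the area formula goes back to Chern and Lashof \cite{CL}. Shiohama and Xu \cite{SX} used it to bound Betti numbers by the $L^n$-norm of the traceless second fundamental form. Counting the pieces which spheres cut from a surface is the idea of Banchoff's two-piece property \cite{Banchoff}, and determinants restricted to Hessians of a given index appear in work of \v{S}ver\'ak \cite{Sverak}. We also use a stable form of S\"uss' lemma on homothetic projections, compare \cite{Groemer}, and a good-$\lambda$ argument in the manner of \cite{BG}. Both are proved below.

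Section \ref{sec:prelim} collects the anisotropic geometry that we need, and Section \ref{sec:count} contains the counting argument. Theorems \ref{thm:curv} and \ref{thm:dist} are proved in Section \ref{sec:stab}, the applications in Section \ref{sec:appl}, and the optimality statements in Section \ref{sec:opt}.

\section{Anisotropic geometry}\label{sec:prelim}

\subsection*{Ambient geometry}
We write $B$ for the closed Euclidean unit ball. A \emph{Wulff sphere} of radius $\rho$ is a set $y+\rho\,\partial W=\{F^0(\cdot-y)=\rho\}$. For $z\in\bbS^n$ let $A(z)$ be the restriction of $D^2F(z)$ to $z^\perp$, a non-negative symmetric endomorphism. The integrand is \emph{elliptic} if it is smooth away from the origin and $A(z)$ is always positive definite. In that case $\partial W$ is smooth, $DF(z)$ is its unique point with outer normal $z$, and its Euclidean Weingarten map at this point is $A(z)^{-1}$.

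\subsection*{Induced anisotropic geometry}
With $\tilde h=d\tn$ and $A=A(\tn)$ we have $S=A\tilde h$. This endomorphism of $T_xM$ has the same characteristic polynomial as $A^{1/2}\tilde hA^{1/2}$. So its eigenvalues $\ka_1\le\dots\le\ka_n$ are real. As in \cite{SZ} we set
\[
|S-\lambda\id|^2=\tr\big((S-\lambda\id)^2\big)=\sum_i(\ka_i-\lambda)^2,
\]
which also defines $|S|$ and $|\So|$. We shall use
\[
\om=\ka_n-\ka_1\le\sqrt2\,|\So|,\qquad J_t=\prod_{i=1}^n|\ka_i-t|\quad(t\in\R),
\]
and the sets
\[
M_t^+=\{\ka_1>t\},\qquad M_t^-=\{\ka_n<t\},\qquad\Si_t=\{\ka_1<t<\ka_n\}.
\]
Outside these three sets $J_t$ vanishes. On them,
\begin{equation}\label{J}
\begin{gathered}
J_t\ge(\ka_1-t)^n\ \text{ on }M_t^+,\qquad J_t\ge(t-\ka_n)^n\ \text{ on }M_t^-,\\
J_t\le\om^n\ \text{ on }\Si_t .
\end{gathered}
\end{equation}

Let $K$ be the convex hull of $\overline\Om$, with support function $h_K$, and let $\Ga=M\cap\partial K$. On $\Ga$ we have $\ka_1\ge0$ and $\ip x{\tn}=h_K(\tn)$, and $\tn(\Ga)=\bbS^n$. Since $M$ is connected, both $\overline\Om$ and
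\[
X=\R^{n+1}\setminus\Om
\]
are connected manifolds with boundary $M$.

\subsection*{Normalisation}
Apply $L\in GL(n+1)$ to both $M$ and $W$. The new integrand is $F\circ L^T$. The field $\nu$ becomes $L\nu$, the operator $S$ becomes $LSL^{-1}$, and both $\mu$ and $|W|$ are multiplied by $|\det L|$. Hence Theorems \ref{thm:curv} and \ref{thm:dist} are invariant. By \eqref{asym}, $W\subset a(W\cap-W)$. John's theorem for the symmetric body $W\cap-W$ therefore allows us to assume $B\subset W\subset a\sqrt{n+1}\,B$.

Next we average $F$ over rotations close to the identity with a smooth weight and add a small multiple of $|\cdot|$. This approximates $F$ in $C^2(\bbS^n)$ by elliptic integrands. We also approximate $M$ in $C^2$ by smooth hypersurfaces. The quantities $R$, $\mu$, $\nu$, $\ka_i$ converge, and the conclusions of both theorems pass to the limit, the points $z$ converging along a subsequence.

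Finally, we translate and dilate $M$. Thus in the rest of this section and in Sections \ref{sec:count} and \ref{sec:stab} we may assume that $F$ is elliptic, $M$ is smooth, and
\begin{equation}\label{norm}
B\subset W\subset\La B,\qquad R=1,\qquad K\subset W,
\end{equation}
where $\La=a\sqrt{n+1}+1$. In these sections $C$ and $c$ denote positive constants depending only on $n$ and $\La$. Note that
\begin{gather*}
|z|\le F(z)\le\La|z|,\qquad F^0(x)\le|x|,\qquad1\le|\nu|\le\La,\\
\tm\le\mu\le\La\tm,\qquad\int_M\om^n\,d\mu\le C\de^n .
\end{gather*}

\subsection*{Tangent Wulff spheres}
A Wulff sphere with centre $y$ and radius $\rho$ passes through $x\in M$ with outer normal $\tn(x)$ if and only if $y=x-\rho\nu(x)$. Suppose that near $x$ this sphere is a level set of a smooth function $f$, and that $Df(x)$ is a positive multiple of $\tn(x)$. Then $x$ is a critical point of $f|_M$ with Hessian $|Df|(\rho^{-1}A^{-1}-\tilde h)$. This form is congruent to $\rho^{-1}\id-A^{1/2}\tilde hA^{1/2}$. Therefore
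\begin{equation}\label{index}
\begin{gathered}
x\text{ is non-degenerate if and only if }J_{1/\rho}(x)\ne0,\\
\text{and then its index is }\#\{i:\ka_i(x)>1/\rho\}.
\end{gathered}
\end{equation}
If $Df(x)$ is a negative multiple of $\tn(x)$, the same holds with the anisotropic principal curvatures belonging to the orientation $-\tn$.

Since $\ip\nu\tn=F(\tn)$, the map
\begin{equation}\label{Psi}
\Psi(x,s)=x-s\nu(x)
\end{equation}
has Jacobian $\prod_i|1-s\ka_i|$ with respect to the measure $d\mu\,ds$ on $M\times\R$.

\section{Counting tangencies}\label{sec:count}

We need only the Morse inequality for connected components, in the following form.

\begin{lemma}\label{lem:morse}
Let $N$ be a manifold without boundary, $I$ an open interval and $f\colon N\times I\to I$ the projection. Let $Y\subset N\times I$ be a closed connected subset which is a smooth submanifold with boundary of full dimension. Suppose that $f|_{\partial Y}$ is proper and has finitely many critical points, all non-degenerate. Call such a point \emph{active} if $f$ increases there in the direction pointing into $Y$.

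Let $\ell\in I$ be a regular value of $f|_{\partial Y}$, and let $m_k$ be the number of active critical points of index $k$ with value greater than $\ell$. Then $m_0\le m_1+1$. If $Y\cap\{f\le\ell\}$ is non-empty, then $m_0\le m_1$.
\end{lemma}

\begin{proof}
Write $Y^\ell=Y\cap\{f\le\ell\}$. If $\ell'>\ell$ is regular, then $Y^{\ell'}$ is homotopy equivalent to $Y^\ell$ with one $k$-cell attached for each active critical point of index $k$ with value in $(\ell,\ell')$. The other critical points have no effect. This is the basic theorem of Morse theory on manifolds with boundary \cite{Braess,GM}.

That theorem is usually stated for compact $Y$, but the proof applies here. Near a critical point, $\partial Y$ is the graph of a Morse function $\gamma$ on $N$, and $Y$ equals $\{f\ge\gamma\}$ in the active case and $\{f\le\gamma\}$ otherwise. Compactness is needed only to integrate a vector field $V$ with $Df(V)=1$ which is tangent to $\partial Y$ away from the critical points. Since $\partial Y\cap\{\ell\le f\le\ell'\}$ is compact, we may take $V=\partial/\partial f$ outside a compact subset of $N\times[\ell,\ell']$. Its flow then exists across this slab.

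A $0$-cell adds one component, a $1$-cell removes at most one, and higher cells do not change their number. Above the last critical value the inclusions of sublevel sets are homotopy equivalences, so these sublevel sets are connected like $Y$. Thus $\#\pi_0(Y^\ell)+m_0-m_1\le1$.
\end{proof}

\subsection{Wulff spheres moving along a line}
Fix a unit vector $e$ and let $\pi$ be the orthogonal projection onto $e^\perp$. Let $r_e$ be the largest $\rho$ such that a translate of $\rho\,\pi(W)$ lies in $\pi(K)$. Let $R_e$ be the smallest $\rho$ such that a translate of $\rho\,\pi(W)$ contains $\pi(K)$. Then $0<r_e\le R_e\le1$. For $t\in\R$ we define a measure on $M$ by
\[
dm_t^e=J_t\,\ip\tn e_+\,d\tm .
\]
For $t>0$ we put $\rho=1/t$, let $D_\rho$ be the interior of $\rho\,\pi(W)$ in $e^\perp$, and set
\[
G_t^e=\{x\in\Ga:\pi(K)\subset\pi(x-\rho\nu(x))+D_\rho\}.
\]
Note that $G^e_t\subset\Ga$, and that $G_t^e$ is empty if $1/t\le R_e$.

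\begin{prop}\label{prop:count}
The following inequalities hold.
\begin{enumerate}[(i)]
\item If $t>0$, then $m_t^e(M_t^+\setminus G_t^e)\le m_t^e(\Si_t)$.
\item If $t<0$, then $m_t^e(M_t^-)\le m_t^e(\Si_t)$.
\item If $t>0$ and $1/t>r_e$, then $m_t^e(M_t^-\cap\Ga)\le m_t^e(\Si_t)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a count.}
Let $t>0$ and $\rho=1/t$. Define
\[
\psi_\pm\colon M\to e^\perp,\qquad\psi_\pm(x)=\pi\big(x-\rho DF(\pm\tn(x))\big).
\]
As $d\psi_+=\pi\circ(\id-\rho S)$, the Jacobian of $\psi_+$ is $\rho^nJ_t|\ip\tn e|$. The Jacobian of $\psi_-$ has the same form, with the curvatures of the opposite orientation. For $y\in e^\perp$ let
\[
P_y=\{x\in M:\psi_+(x)=y,\ \ip{\tn(x)}e>0\}.
\]
By the area formula,
\[
\rho^nm_t^e(E)=\int_{e^\perp}\#(E\cap P_y)\,dy
\]
for Borel sets $E\subset M$. By Sard's theorem it suffices to prove (i) and (iii) with $\#(\,\cdot\,\cap P_y)$ in place of $m_t^e$, where $y$ is a regular value of both $\psi_+$ and $\psi_-$. We fix such a $y$.

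\emph{Step 2: a Morse function.}
The part of $\rho\,\partial W$ on which the outer normal has positive $e$-component is the graph of a smooth concave function $u$ on $D_\rho$. On the open cylinder $Z=y+D_\rho+\R e$ consider the convex function
\[
g(x)=\ip xe-u(\pi x-y).
\]
Its level sets are the upper parts of the Wulff spheres of radius $\rho$ centred on $y+\R e$, and $Dg$ points along their outer normals. Hence $P_y$ is exactly the set of points of $M\cap Z$ at which $Dg$ is a positive multiple of $\tn$. The remaining critical points of $g|_{M\cap Z}$ lie in $\psi_-^{-1}(y)$. By the choice of $y$ and \eqref{index}, there are finitely many critical points and all are non-degenerate.

Moreover, $M$ is nowhere tangent to $\partial Z$. Indeed, at a point $x$ of tangency $\ip\tn e=0$, and $\pi x-y$ is the boundary point of $D_\rho$ with outer normal $\pm\tn$. So $y=\psi_\pm(x)$ for one choice of the sign, and $y$ would be a critical value.

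Let $\gamma$ be the gauge of $D_\rho$. Choose a smooth non-decreasing function $\chi$ on $[0,1)$ which vanishes on $[0,1-\eta]$ and tends to $\infty$ at $1$, and put
\[
f(x)=g(x)+\chi(\gamma(\pi x-y)).
\]
As $x$ approaches a point of $\partial Z$, the directions of both $Dg$ and $D\gamma$ converge to the outer normal of $Z$ at that point. So does the direction of any non-zero combination of them with non-negative coefficients. Since $M$ is compact and nowhere tangent to $\partial Z$, for small $\eta$ neither $f|_M$ nor $g|_M$ has a critical point in the layer $\{1-\eta\le\gamma(\pi x-y)<1\}$. Thus the two functions have the same critical points and agree near them. If $\overline\Om\subset Z$, we also take $\eta$ so small that $f=g$ on $\overline\Om$.

The map $x\mapsto(\pi x-y,f(x))$ is a diffeomorphism from $Z$ onto $D_\rho\times\R$, and $f\to\infty$ at every point of $\partial Z$. In particular $f|_{M\cap Z}$ is proper. So Lemma \ref{lem:morse} applies to $f$ and to $-f$ on each component of $\overline\Om\cap Z$ or of $X\cap Z$. We always take $\ell$ below all critical values.

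\emph{Step 3: proof of (i).}
We use $-f$ on the components $Y$ of $\overline\Om\cap Z$. The active critical points are the points of $P_y$, and by \eqref{index} their index is $\#\{i:\ka_i<t\}$. Those of index $0$ form $M_t^+\cap P_y$. Those of index $1$ lie in $\Si_t$, because $n\ge2$.

Suppose first that $\overline\Om\not\subset Z$. Then the closure of each $Y$ meets $\partial Z$, since otherwise $Y$ would be open and closed in the connected set $\overline\Om$. So $-f$ is unbounded below on $Y$, and Lemma \ref{lem:morse} gives $m_0\le m_1$. Summing over the components,
\[
\#(M_t^+\cap P_y)\le\#(\Si_t\cap P_y).
\]

If $\overline\Om\subset Z$, then $Y=\overline\Om$ and $m_0\le m_1+1$. One of the points counted by $m_0$ is a maximum point $x$ of $g$ on $\overline\Om$. The convex set $\{g\le g(x)\}$ contains $K$ and has $x$ on its boundary, so $x\in\Ga$. Since $\pi(K)\subset y+D_\rho$, we have $x\in G_t^e$. In both cases we obtain (i).

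\emph{Step 4: proof of (ii).}
Steps 1 and 2 and the first case of Step 3 used only that $\overline\Om$ is a connected closed domain with compact smooth boundary. We repeat them with $(X,-W,-e,-t)$ in place of $(\overline\Om,W,e,t)$. The outer normal of $X$ is $-\tn$, its anisotropic normal with respect to $-W$ is $-\nu$, and its principal curvatures are $-\ka_i$. The second case of Step 3 cannot occur, as $X$ is contained in no cylinder. This proves (ii).

\emph{Step 5: proof of (iii).}
We use $f$ on $X\cap Z$. The active critical points are again the points of $P_y$, now with index $\#\{i:\ka_i>t\}$. Those of index $0$ form $M_t^-\cap P_y$, and those of index $1$ lie in $\Si_t$.

Since $\rho>r_e$, the set $y+D_\rho$ is not contained in $\pi(K)$. So $Z$ contains a line parallel to $e$ which misses $K$. This line joins the two convex sets $Z\cap\{\pm\ip xe>2\La\}$, both of which lie in $X$. Let $Y$ be the component of $X\cap Z$ which contains them. Then $f$ is unbounded below on $Y$, so $m_0\le m_1$ on $Y$.

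If $x\in\Ga\cap P_y$, then $\tn(x)$ is an outer normal of $K$ and $\ip{\tn(x)}e>0$. Hence the ray $x+[0,\infty)e$ lies in $X\cap Z$, and $x\in Y$. Therefore $\#(M_t^-\cap\Ga\cap P_y)\le m_0\le m_1\le\#(\Si_t\cap P_y)$.
\end{proof}

\subsection{Concentric Wulff spheres}
Part (iii) says nothing about points outside $\Ga$. Where the curvature is small, these are handled by a second count.

\begin{lemma}\label{lem:flat}
For $\frac12\le t<1$,
\[
\int_{\{\ka_n\le3t/4\}}(t-\ka_n)^n\,d\mu\le C\int_{\{\ka_1<t\}}\om^n\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $\ell=1/t\in(1,2]$. By Sard's theorem, applied to $\Psi$ and to its analogue for $-\tn$, almost every $y$ has the following properties: $y\notin M$, the function $f=F^0(\cdot-y)$ is a Morse function on $M$, and $\ell$ is a regular value of $f|_M$.

We apply Lemma \ref{lem:morse} to $Y=X\setminus\{y\}$ inside $\R^{n+1}\setminus\{y\}\cong\partial W\times(0,\infty)$. The set $Y\cap\{f\le\ell\}$ is non-empty, because $|\ell W|>|W|\ge|\Om|$. The active critical points with value $s$ are the solutions $x$ of $\Psi(x,s)=y$. By \eqref{index} and Lemma \ref{lem:morse},
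\begin{multline*}
\#\{(x,s)\in\Psi^{-1}(y):s>\ell,\ x\in M^-_{1/s}\}\\
\le\#\{(x,s)\in\Psi^{-1}(y):s>\ell,\ x\in\Si_{1/s}\}.
\end{multline*}
We integrate over $y\in4\La B$. This ball contains $\Psi(M\times[\ell,7\ell/6])$, and $\Psi(x,s)\in4\La B$ implies $s\le5\La$. The area formula and \eqref{J} give
\[
\int_\ell^{7\ell/6}s^n\int_{M^-_{1/s}}J_{1/s}\,d\mu\,ds
\le\int_\ell^{5\La}s^n\int_{\Si_{1/s}}J_{1/s}\,d\mu\,ds
\le C\int_{\{\ka_1<t\}}\om^n\,d\mu .
\]
If $\ka_n\le3t/4$ and $s\le7\ell/6$, then $1/s-\ka_n\ge\frac37(t-\ka_n)$. The claim follows from \eqref{J}.
\end{proof}

\section{Uniform stability}\label{sec:stab}

\subsection{The convex hull}
For $r_e<1/t<R_e$, parts (i) and (iii) of Proposition \ref{prop:count} together control all of $\Ga$. This forces the interval $(r_e,R_e)$ to be short.

\begin{prop}\label{prop:hull}
There is $C_0=C_0(n,\La)$ such that $C_0\de\le\frac12$ implies $(1-C_0\de)W\subset K$.
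\end{prop}

\begin{proof}
\emph{Step 1: projections.} We claim that for every unit vector $e$,
\begin{equation}\label{proj}
1-r_e/R_e\le C\de .
\end{equation}
Assume $r_e<R_e$. Let $\rho\in(r_e,R_e)$ and $t=1/\rho$. Then $G_t^e$ is empty, so Proposition \ref{prop:count} and \eqref{J} yield
\[
\int_\Ga J_t\ip\tn e_+\,d\tm\le3\,m_t^e(\Si_t)\le C\de^n .
\]
At a point of $\Ga$ with $\det S>0$ we have
\[
J_{1/\rho}\ge R_e^{-n}\det S\,\prod_i|\rho-1/\ka_i| .
\]
The mean of the modulus of a monic polynomial of degree $n$ over an interval of length $b$ is at least $c\,b^n$, by scaling and the equivalence of norms on polynomials. Averaging over $\rho$, and recalling that $\det S\ge0$ on $\Ga$, we obtain
\[
(1-r_e/R_e)^n\int_\Ga\det S\,\ip\tn e_+\,d\tm\le C\de^n .
\]
The map $\pi\circ\nu$ sends $\Ga\cap\{\ip\tn e>0\}$ onto the interior of $\pi(W)$, with Jacobian $\det S\,\ip\tn e$. So the last integral is at least the $n$-volume of $\pi(W)$, which is at least $c$. This proves \eqref{proj}.

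\emph{Step 2: from the projections to $K$.}
Let $\ep$ be the right hand side of \eqref{proj}; we may assume $\ep\le\frac12$. For $u\ne0$ consider the relative width
\[
q(u)=\frac{h_K(u)+h_K(-u)}{F(u)+F(-u)},\qquad\text{and put}\quad\rho_0=\max q\le1 .
\]
If $u\perp e$, then $r_e\le q(u)\le R_e$. Since $n+1\ge3$, any two vectors are orthogonal to a common $e$. Hence $q\ge(1-\ep)\rho_0$ everywhere. Consequently $(1-\ep)^2\rho_0\le r_e\le R_e\le\rho_0/(1-\ep)$ for all $e$, and both $r_e$ and $R_e$ differ from $\rho_0$ by at most $2\ep$.

Choose $y_e,y_e'\in e^\perp$ with
\[
\ip{y_e}u+r_eF(u)\le h_K(u)\le\ip{y_e'}u+R_eF(u)\qquad\text{for }u\in e^\perp .
\]
These inequalities imply $|y_e-y_e'|\le4\La\ep$. So $w=h_K-\rho_0F$ satisfies $|w(u)-\ip{y_e}u|\le6\La\ep|u|$ on $e^\perp$. Using again that two vectors lie in a common hyperplane, we get
\[
|w(u+\beta v)-w(u)-\beta w(v)|\le12\La\ep\,(|u|+|\beta||v|)
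\]
for all $u,v\in\R^{n+1}$ and $\beta\in\R$. We apply this to the partial sums of the expansion of $u$ in an orthonormal basis $(e_i)$. With $y_0=\sum_iw(e_i)e_i$, the result is
\[
|h_K(u)-\rho_0F(u)-\ip{y_0}u|\le C\ep F(u)\qquad\text{for all }u.
\]
Since $R=1$, the upper bound for $h_K$ gives $\rho_0\ge1-C\ep$. Thus
\[
\ip{y_0}\cdot+(1-C\ep)F\le h_K\le F .
\]
This forces $|y_0|\le C\ep$, and hence $h_K\ge(1-C\ep)F$.
\end{proof}

\subsection{Inequalities at a fixed curvature level}
By \eqref{norm}, $K$ contains a segment of length at least $1$. From now on we fix an orthonormal basis $e_1,\dots,e_{n+1}$ in which this segment is parallel to $(1,\dots,1)$. Its projection along each $e_i$ has length at least $\frac12$, so $R_{e_i}\ge1/(4\La)$. If $C_0\de\le\frac12$, then also $R_{e_i}\ge1-C_0\de$. Hence $t_*=1/\min_iR_{e_i}$ satisfies
\begin{equation}\label{tstar}
0\le t_*-1\le C\min(1,\de).
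\end{equation}

\begin{prop}\label{prop:level}
We have
\begin{align}
\int_M(\ka_1-t)_+^n\,d\mu&\le C\int_{\{\ka_n>t\}}\om^n\,d\mu&&\text{for }t\ge t_*,\label{L1}\\
\int_M(t-\ka_n)_+^n\,d\mu&\le C\int_{\{\ka_1<t\}}\om^n\,d\mu&&\text{for }t<0\text{ and for }\tfrac12\le t<1.\label{L2}
\end{align}
Moreover,
\begin{equation}\label{area}
\int_{M\setminus\Ga}(1+|S|)^n\,d\mu\le C\de^n,\qquad\mu(M)\le C(1+\de^n).
\end{equation}
\end{prop}

\begin{proof}
We sum the inequalities of Proposition \ref{prop:count} over $e=\pm e_i$ and use \eqref{J}, noting that $1\le\sum_e\ip\tn e_+\le\sqrt{n+1}$. For $t\ge t_*$ all the sets $G_t^e$ are empty, so (i) gives \eqref{L1}. Part (ii) gives \eqref{L2} for $t<0$. Since $G_t^e\subset\Ga$ and $r_e\le1$, parts (i) and (iii) also give
\begin{align}
\int_{M\setminus\Ga}(\ka_1-t)_+^n\,d\mu&\le C\int_{\Si_t}\om^n\,d\mu&&\text{for }t>0,\label{L3}\\
\int_\Ga(t-\ka_n)_+^n\,d\mu&\le C\int_{\Si_t}\om^n\,d\mu&&\text{for }0<t<1.\label{L4}
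\end{align}

Now let $\frac12\le t<1$. In view of \eqref{L4} and Lemma \ref{lem:flat}, it remains to treat the points of $M\setminus\Ga$ with $3t/4<\ka_n<t$. There $t-\ka_n<t/4$. If $\ka_1<t/2$, then $t-\ka_n<\om$, and the point lies in $\{\ka_1<t\}$. If $\ka_1\ge t/2$, then $t-\ka_n<\ka_1-t/4$, and we use \eqref{L3} at the level $t/4$ together with $\Si_{t/4}\subset\{\ka_1<t\}$. This proves \eqref{L2}.

The function $\phi=(\frac12-\ka_n)_++\om+(\ka_1-\frac14)_+$ satisfies $\phi\ge\frac14$ and $|\ka_i|\le\phi+\frac14$. By \eqref{L2} and \eqref{L3}, $\int_{M\setminus\Ga}\phi^n\,d\mu\le C\de^n$. This is the first estimate in \eqref{area}. The second follows because $\Ga$ lies on the boundary of a convex subset of $\La B$, so that $\mu(\Ga)\le C$.
\end{proof}

\begin{lemma}\label{lem:goodlambda}
Let $w$ be a continuous function on $M$, let $0<T\le\infty$ and $C_1\ge1$, and suppose that
\[
\int_M(w-\sigma)_+^n\,d\mu\le C_1\int_{\{w+\om>\sigma\}}\om^n\,d\mu\qquad\text{for }0<\sigma<T .
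\]
Then $v=\min(w_+,T)$ satisfies $\|v\|_{p,M}\le(3C_1)^{1/n}p\,\|\om\|_{p,M}$ for $n\le p<\infty$.
\end{lemma}

\begin{proof}
The hypothesis holds with $v$ in place of $w$, and then for all $\sigma>0$. For $p=n$ we let $\sigma\to0$. For $p>n$ we multiply by $(p-n)\sigma^{p-n-1}$ and integrate over $\sigma>0$. Since
\[
\int_0^v(v-\sigma)^n(p-n)\sigma^{p-n-1}\,d\sigma=\frac{n!\,v^p}{p(p-1)\cdots(p-n+1)}\ge\frac{v^p}{p^n},
\]
H\"older's inequality gives
\[
\|v\|_p^p\le C_1p^n\int_M\om^n(v+\om)^{p-n}\,d\mu\le C_1p^n\|\om\|_p^n\big(\|v\|_p+\|\om\|_p\big)^{p-n}.
\]
If $\|v\|_p\le p\|\om\|_p$, there is nothing to prove. Otherwise the last factor is at most $(1+1/p)^p\|v\|_p^{p-n}\le3\|v\|_p^{p-n}$, and the claim follows.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
By \eqref{L1} and \eqref{L2}, Lemma \ref{lem:goodlambda} applies to $w=\ka_1-t_*$ and to $w=-\ka_n$ with $T=\infty$, and to $w=1-\ka_n$ with $T=\frac12$. So each of the functions
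\[
v_1=(\ka_1-t_*)_+,\qquad v_2=(-\ka_n)_+,\qquad v_3=\min\big((1-\ka_n)_+,\tfrac12\big)
\]
has $L^p$-norm at most $Cp\|\om\|_p$. For every $i$,
\[
|\ka_i-1|\le\om+(\ka_1-1)_++(1-\ka_n)_+\le\om+v_1+v_2+2v_3+(t_*-1).
\]
It remains to estimate the constant term. By \eqref{tstar} and \eqref{area} we have $(t_*-1)\mu(M)^{1/n}\le C\de$. H\"older's inequality then gives
\[
(t_*-1)\mu(M)^{\frac1p}\le C\|\So\|_n\,\mu(M)^{\frac1p-\frac1n}\le C\|\So\|_p .
\]
Thus $\|S-\id\|_p\le Cp\|\So\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
We take $z=0$ and put $\ep=C_0\de$.

(i) We may assume $\ep\le\frac12$, so that $(1-\ep)W\subset K$. Let $r$ be the largest number such that $\overline\Om$ contains a translate of $rW$. We claim that $d=1-\ep-r$ is at most $C\de$. Suppose that $d>0$, and let $U$ be the interior of $\frac d2W$. We first show that every $y\in U\setminus M$ has the form $\Psi(x,s)$ with $x\in M\setminus\Ga$.

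If $y\in\Om$, take the largest $s$ with $y+sW\subset\overline\Om$. This set touches $M$ at a point $x$, and $y=\Psi(x,s)$. As $s\le r$, the point $x$ lies in $(r+\frac d2)W$, hence in the interior of $K$.

If $y\notin\overline\Om$, take the largest $s$ with $y-sW\subset X$. This set touches $M$ at a point $x$, and $y=x+s\nu(x)=\Psi(x,-s)$. Then $\ip{y-x}{\tn(x)}>0$. Since $y\in K$, it follows that $x\notin\Ga$.

For fixed $x\in M$, the set of $s$ with $\Psi(x,s)\in U$ is contained in $[-2\La,2\La]$ and has length at most $\La d$. The area formula for \eqref{Psi} and the estimate \eqref{area} give
\[
c\,d^{n+1}\le|U|\le\La d\int_{M\setminus\Ga}(1+2\La|S|)^n\,d\mu\le Cd\,\de^n .
\]
This proves the claim, so $1-r\le C\de$. Finally, $y+rW\subset\overline\Om\subset W$ implies $|y|\le\La(1-r)$. Hence $(1-C\de)W\subset y+rW\subset\overline\Om$ whenever $C\de<1$.

(ii) It suffices to estimate the measure of $E=\{x\in M:|x-\nu(x)|>\sigma\}$, and we may assume $\sigma<2\La$. Put $\tau=\sigma/(11\La\sqrt{n+1})$, so that $\tau<\frac14$. If $\tau\le\ep$, then \eqref{area} gives $\mu(M)\le C(\de/\sigma)^n$.

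Otherwise $(1-\tau)W\subset K$. Let $t=1-\tau$ and $\rho=1/t\le1+2\tau$. Suppose that $x\in G_t^e$ and $\ip{\tn(x)}e\ge(n+1)^{-1/2}$, and put $y=x-\rho\nu(x)$. The inclusion $(1-\tau)\pi(W)\subset\pi y+\rho\,\pi(W)$ gives $|\pi y|\le3\La\tau$. Since $x\in\Ga$, we also have
\[
|\ip y\tn|=|h_K(\tn)-\rho F(\tn)|\le3\La\tau .
\]
Therefore $|\ip ye|\le6\La\sqrt{n+1}\,\tau$, and $|x-\nu(x)|\le|y|+2\La\tau\le\sigma$. So $x\notin E$.

Each point of $M$ satisfies $\ip\tn e\ge(n+1)^{-1/2}$ for some $e=\pm e_i$. If the point lies in $E\cap\{\ka_1\ge1-\tau/2\}$, then it belongs to $M_t^+\setminus G_t^e$ for this $e$, and $J_t\ge(\tau/2)^n$ there. By Proposition \ref{prop:count}(i),
\[
\mu\big(E\cap\{\ka_1\ge1-\tau/2\}\big)\le C\de^n\tau^{-n}.
\]
The set $\{\ka_1<1-\tau/2\}$ obeys the same bound, by Theorem \ref{thm:curv} with $p=n$ and Chebyshev's inequality.
\end{proof}

\section{Applications of uniform stability}\label{sec:appl}

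\subsection{Stability of crystals}

\begin{proof}[Proof of Theorem \ref{thm:crystal}]
Convex functions which converge pointwise converge locally uniformly. So the Wulff shapes $W_j$ converge to $W$ in the Hausdorff distance, and for large $j$ the integrand $F_j$ satisfies \eqref{asym} with $2a$ in place of $a$. Let $C=C(n,2a)$ be the constant of Theorem \ref{thm:dist}, and pass to a subsequence with $\de_j\to\de_\infty$. For large $j$,
\[
z_j+(1-C\de_j)R_jW_j\subset\overline\Om_j\subset z_j+R_jW_j .
\]
Since $|\Om_j|\to|E|\in(0,\infty)$ and $C\de_\infty<1$, the radii $R_j$ are bounded above and bounded away from zero. The points $z_j$ are bounded, because the sets $\Om_j$ eventually meet a fixed ball. We conclude by passing to the limit along a further subsequence.
\end{proof}

\subsection{Stability in Sobolev norms}

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
By \cite[Thm.~1.2]{DG21}, the assertion holds under the additional hypothesis $\|S\|_{p,M}\le c_0$, with $\de_0$ and $C$ depending also on $c_0$. That paper uses Euclidean norms and the measure $\tm$. For a fixed elliptic $F$ these are comparable to ours, because $S$ is self-adjoint with respect to the inner product given by $A^{-1}$.

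So it suffices to bound $\|S\|_{p,M}$ in terms of $n,p,F$ when $\|\So\|_{p,M}\le1$. In this case $\de$ is bounded by H\"older's inequality. Undoing the normalisation in \eqref{area} gives $\mu(M)\le C|W|R^n(1+\de^n)$. As the area of $M$ is prescribed, $R$ is bounded from below. Theorem \ref{thm:curv} now yields
\[
\|S\|_{p,M}\le\sqrt n\,R^{-1}\mu(M)^{1/p}+Cp\le c_0(n,p,F).\qedhere
\]
\end{proof}

\subsection{Stability of the anisotropic Willmore inequality}

\begin{proof}[Proof of Theorem \ref{thm:willmore}]
In both cases $\tn\colon M\to\bbS^n$ has degree one, so
\[
\int_M\det S\,d\mu=\int_{\bbS^n}F\det A=(n+1)|W| .
\]
We claim that $|H/n|^n-\det S\ge c(n)|\So|^n$ on $M$. For $n=2$ the left hand side equals $\frac12|\So|^2$. If $M$ is convex, then all $\ka_i\ge0$, and by homogeneity we may assume $H=n$. The function $1-\prod_i\ka_i$ on the simplex $\{\ka_i\ge0,\ \sum_i\ka_i=n\}$ vanishes only at $(1,\dots,1)$, where it has a non-degenerate minimum. So it is at least $c|\So|^2$, and $|\So|$ is bounded on the simplex. The claim follows.

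Integrating it, we see that $\de$ is at most $C(n)$ times the quantity in the theorem, and Theorem \ref{thm:dist} applies. The optimality of the exponent is shown in Section \ref{ex:corner}.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{The range of exponents}
The following neck construction is of a familiar type, compare \cite{DM,Perez,DG19}. Let $F$ be elliptic and $p<n$. Place translates of $W$ and $2W$ at distance $\ep$. After dilation by $1/\ep$ about a closest point, their boundaries converge smoothly on compact sets to two parallel hyperplanes at distance $1$. We join the two bodies by a fixed smooth neck at this scale, interpolating in an annulus.

The resulting connected hypersurface $M_\ep$ agrees with the two Wulff spheres outside a ball of radius $C\ep$. Inside this ball its area is at most $C\ep^n$ and $|S|\le C/\ep$. Hence $\|\So\|_p^p\le C\ep^{n-p}\to0$. On the other hand $S=\id$ and $S=\frac12\id$ on sets of area bounded from below. So $\inf_\lambda\|S-\lambda\id\|_p$ does not tend to zero.

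\subsection{The growth in $p$}
Let $F=|\cdot|$ and suppose that Theorem \ref{thm:curv} holds with a constant $C_p$. For $v\in C^\infty(\bbS^n)$, the hypersurface with support function $1+\ep v$ has $S=\id-\ep(\nabla^2v+v\id)+O(\ep^2)$. Letting $\ep\to0$ gives
\[
\inf_\lambda\|\Delta v+nv-\lambda\|_{L^p(\bbS^n)}\le\sqrt n\,C_p\|\nabla^2v-\tfrac1n\Delta v\,\id\|_{L^p(\bbS^n)},
\]
and by density this holds for $v\in W^{2,p}(\bbS^n)$.

Let $d$ be the geodesic distance from a point. Take $v=d^2\log d$ near that point and smooth elsewhere. Its traceless Hessian is bounded, while $\Delta v=2n\log d+O(1)$. Comparing the sets $\{\log d<-p\}$ and $\{d>1\}$ shows that the left hand side is at least $cp$ for large $p$. Thus $C_p\ge cp$.

\subsection{Wulff shapes with a rounded corner}\label{ex:corner}
Let $G$ be the average of the support function of $[-1,1]^{n+1}$ over rotations close to the identity, with a smooth weight. Then $G$ is an even integrand, smooth away from the origin, and linear on an open cone $U$ contained in a half-space. Let $v\not\equiv0$ be $1$-homogeneous, smooth away from the origin, supported in $U\cup\{0\}$, and so small that $|\cdot|+v$ is elliptic. Consider the elliptic norms $F_\ep=G+\ep|\cdot|$ and the convex hypersurfaces $M_\ep$ with support functions $F_\ep+\ep v$.

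Where $\tn\notin U$ we have $S=\id$. The rest of $M_\ep$ has area $O(\ep^n)$, and there $S$, as a function of $\tn$, does not depend on $\ep$. Hence $\|\So\|_p=O(\ep^{n/p})$, and the quantity in Theorem \ref{thm:willmore} is $O(\ep)$.

The width of $M_\ep$ relative to that of the Wulff shape equals $1$ in some directions and differs from $1$ by at least $c\ep$ in others. So the ratio of the inradius to the circumradius is at most $1-c\ep$. Consequently the power of the deficit is optimal in Theorems \ref{thm:dist}(i) and \ref{thm:willmore}. Moreover, in Theorem \ref{thm:dist}(i) the $L^n$-norm cannot be replaced by an $L^p$-norm with $p<n$, even for convex hypersurfaces.

\begin{rem}
Embeddedness of $M$ enters through the two domains $\overline\Om$ and $X$ in Section \ref{sec:count}. They allow us to count only those tangencies at which the normals of $M$ and of the Wulff sphere agree. We make no claim for immersed hypersurfaces, and we have not tried to optimise the dependence of the constants on $n$.
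\end{rem}

\end{document}
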